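\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large The end of the refractive phase}\\[3mm]
{\Large and the harmonic mean of the relic graviton spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\large Abstract}
\vspace{3mm}
\noindent
A refractive index that grows and then returns to unity during inflation has been argued to leave an enhanced high-frequency plateau in the spectrum of relic gravitons. We prove that no profile can do so. Let $G(k)$ be the ratio of the tensor spectrum to the conventional one, and let $k_f$ be the comoving Hubble rate when the return is completed. For subluminal gravitons in a de Sitter stage, $|\int_I(1/G-1)\,dk|\leq\pi k_f$ on every interval $I$, and the constant $\pi$ is optimal. We obtain an exact sum rule for $1/G$, its converse, and a version of the bound valid in any background. For smooth profiles the conventional spectrum is recovered at high frequencies, whatever the post-inflationary history. For a fast power-law return we compute the peak and the red branch that replace the plateau. A large enhancement throughout the audio band requires the refractive phase to extend into about the last 16 efolds of inflation.

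\section{Introduction}

The expansion of the Universe amplifies the vacuum fluctuations of the tensor modes \cite{gri,star}. If conventional inflation is followed by radiation, the resulting spectral energy distribution is nearly flat and obeys $h_0^2\Omega_{gw}\lesssim10^{-16.5}$ in the mHz and audio bands. Two mechanisms can raise it without changing the inflationary background. A stiff post-inflationary phase tilts the highest frequencies upwards \cite{stiff}. A refractive index $n$ that increases during inflation, that is, a decreasing propagation speed $1/n$, makes the primordial spectrum blue \cite{g15,cwp}.

Giovannini \cite{src} (see also \cite{g18a,g18b,rev}) combined the two mechanisms. In that analysis $n$ grows as a power of the scale factor up to a value $n_*$ and then returns to $1$, possibly long before inflation ends. The proposed spectrum is blue up to a knee at a frequency $\nu_*$. It then stays at the height reached at the knee, up to nine orders of magnitude above the conventional value, and ends in a spike if there is a stiff phase. When the refractive phase is short, the predicted mHz and audio signals come from this plateau. Later work on the nHz band \cite{g21} uses a different profile, in which $n$ remains close to $n_*$ until the end of inflation.

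The return to $n=1$ has been studied mostly through examples. Cai, Wang and Piao \cite{cwp} remarked that it should make the spectrum decrease, and gave a parametrization of the decrease. Steps and piecewise power laws in the propagation speed have been solved in \cite{steps}. More generally, sharp features are known to give oscillating spectra, which are described by Bogoliubov coefficients with a rapidly varying phase \cite{exc}. The power spectrum has also been identified with the squared modulus of a Jost function, for the purpose of reconstructing the background \cite{inv}. To our knowledge these works do not determine which spectra are possible after an arbitrary refractive phase that ends at a given time.

This is the question addressed here. Let $k_f=a_fH_f$ be the comoving Hubble rate at the end of the refractive phase, and let $G(k)$ be the ratio of the tensor power spectrum to the one obtained for $n\equiv1$. Our main result is that, for subluminal gravitons in a de Sitter stage,
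\begin{equation}
\biggl|\int_I\frac{dk}{G(k)}-|I|\biggr|\leq\pi k_f
\label{main}
\end{equation}
on every interval $I$ of wavenumbers, where $|I|$ is the length of $I$. The index may be arbitrarily large, and it may jump or oscillate. The harmonic mean of $G$ over a wide band is therefore close to $1$, so that a high plateau cannot be appreciably wider than $\pi k_f$. The mathematical tools are classical: the extremal functions of Beurling and Selberg \cite{vaaler}, the Gelfand--Levitan theory \cite{GL}, and Krein's form of the Chebyshev--Markov inequalities \cite{krein}.

In section \ref{sec2} we specify the admissible refractive histories. Section \ref{sec3} contains the proof of Eq.~(\ref{main}), the associated sum rule and the extension to arbitrary backgrounds. In section \ref{sec4} we determine the spectra produced by smooth and by power-law profiles, and we include the post-inflationary evolution. The consequences for the detectors are drawn in section \ref{sec5}, and section \ref{sec6} concludes.

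\section{Refractive histories and mode functions}
\label{sec2}

We start from the action used in Ref.~\cite{src},
\begin{equation}
S=\frac{1}{8\ell_P^2}\int d^3x\,d\tau\;a^2n^{2\gamma}
\Bigl[\partial_\tau h_{ij}\partial_\tau h_{ij}-\frac{1}{n^2}\partial_kh_{ij}\partial_kh_{ij}\Bigr],
\label{action}
\end{equation}
where $\tau$ is the conformal time and $\ell_P$ is the inverse of the reduced Planck mass. The choices $\gamma=0$ and $\gamma=1$ are those of Refs.~\cite{g15} and \cite{cwp} respectively. Following \cite{src} we set
\begin{equation}
d\eta=\frac{d\tau}{n},\qquad b=a\,n^{\gamma-1/2},\qquad
\cF=\frac{\dot b}{b},\qquad \cH=\frac{a'}{a}=aH .
\end{equation}
Overdots and primes are derivatives with respect to $\eta$ and $\tau$. The mode function $h_k$ and its momentum $p_k$ obey
\begin{equation}
\dot h_k=\frac{p_k}{b^2},\qquad \dot p_k=-k^2b^2h_k .
\label{eom}
\end{equation}

We call a history {\em admissible} if it has two properties. First, $n$ is positive and piecewise smooth, and $n=1$ for $\tau\geq\tau_f$. Jumps between positive values are allowed, with $h_k$ and $p_k$ continuous across them. Second, $\eta\to-\infty$ in the remote past, where $b$ is smooth, $\cF\to0$ and $\ddot b/b$ is integrable. The second property allows the usual definition of the initial vacuum,
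\begin{equation}
b\,h_k\simeq\frac{e^{-ik\eta}}{\sqrt{2k}}\quad(\eta\to-\infty),
\qquad \Im(h_kp_k^*)=\frac12\quad(k>0).
\label{vac}
\end{equation}
With $u=\sqrt k\,b\,h_k$ and $v=p_k/(\sqrt k\,b)$, the power spectrum and the spectral energy distribution for $\tau\geq\tau_f$ are
\begin{equation}
\cP_T=\frac{4\ell_P^2k^3}{\pi^2}|h_k|^2,\qquad
\Omega_{gw}=\frac{\ell_P^2k^4}{6\pi^2a^4H^2}\,\|h_k\|^2,\qquad
\|h_k\|^2=|u|^2+|v|^2 .
\label{spectra}
\end{equation}
The zero-point energy is included in $\Omega_{gw}$; it is negligible for amplified modes. An overbar will denote the conventional history, with the same $a(\tau)$ and $n\equiv1$.

Since $\ddot b/b$ is integrable in the past, $b\,h_k$ is proportional to a Jost solution \cite{GL}. It is analytic for $\Im k>0$, where it decays exponentially as $\eta\to-\infty$, and it is continuous up to real $k\neq0$. For $\Im k>0$, integration of Eq.~(\ref{eom}) gives
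\begin{gather}
p_k=-k^2\int_{-\infty}^\eta b^2h_k\,d\eta,\qquad h_k^*p_k=X-k^2Z,
\label{ident}\\
X=\int_{-\infty}^\eta\frac{|p_k|^2}{b^2}\,d\eta>0,\qquad
Z=\int_{-\infty}^\eta b^2|h_k|^2\,d\eta>0 .
\nonumber
\end{gather}
By Eqs.~(\ref{vac}) and (\ref{ident}), neither $h_k$ nor $p_k$ vanishes for $\Im k\geq0$, $k\neq0$.

\section{The harmonic mean of the power spectrum}
\label{sec3}

\subsection{The reflection coefficient}

Consider first a de Sitter stage, with $a=-1/(H\tau)$ and $k_f=-1/\tau_f$. We define the gain $G$ and a wavenumber $\Delta$ by
\begin{equation}
G(k)=\lim_{\tau\to0}\frac{\cP_T}{\overline{\cP}_T}=\frac{2k^3}{H^2}|h_k(0)|^2,
\qquad
\Delta=H^2\int_{-\infty}^{\tau_f}a^2\bigl(1-n^{2\gamma-2}\bigr)\,d\tau .
\label{defG}
\end{equation}
Note that $\Delta<k_f$. Apart from admissibility, our only assumption is $\Delta\geq0$. It holds if $n\geq1$ and $\gamma\leq1$, and it holds for every $n$ if $\gamma=1$. For $\tau\geq\tau_f$ it implies
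\begin{equation}
M\equiv\int_{-\infty}^\eta b^2\,d\eta=\frac{\cH-\Delta}{H^2},\qquad
\frac{a^2}{M}-\cH=\frac{\cH\Delta}{\cH-\Delta}\geq0 .
\label{mass}
\end{equation}

It is convenient to work with the dual variable $\psi=p_k/a$ (see \cite{dual}). Since $a'/a^2=H$, Eq.~(\ref{eom}) becomes, for $\tau\geq\tau_f$,
\begin{equation}
\psi''+k^2\psi=0,\qquad h_k=-\frac{H\psi+\psi'/a}{k^2}.
\label{free}
\end{equation}
In particular $G=2|\psi(0)|^2/k$. Let
\begin{equation}
Y(k,\tau)=\frac{i\psi'}{k\psi}=-ika^2\frac{h_k}{p_k}-\frac{i\cH}{k},
\qquad Y_0(k)=Y(k,0).
\end{equation}
For $k>0$, Eq.~(\ref{vac}) gives $\Re Y=k/(2|\psi|^2)$. Extending $G$ as an even function and using $Y_0(-k^*)=Y_0(k)^*$, we have for all real $k\neq0$
\begin{equation}
\Re Y_0(k)=\frac1{G(k)} .
\label{ReY}
\end{equation}

Now let $\kappa=\Im k>0$. The first relation in Eq.~(\ref{ident}) and the Cauchy--Schwarz inequality give $|p_k|^2\leq|k|^4MZ$. The second relation, together with Eq.~(\ref{mass}), then yields
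\begin{equation}
\Re Y=\kappa\biggl[\frac{a^2(X+|k|^2Z)}{|p_k|^2}-\frac{\cH}{|k|^2}\biggr]
>\frac{\kappa}{|k|^2}\biggl[\frac{a^2}{M}-\cH\biggr]\geq0 .
\end{equation}
Hence the reflection coefficient $R(k)=(1-Y)/(1+Y)$, evaluated at $\tau_f$, is analytic in the upper half-plane and satisfies $|R|<1$ there. By Eq.~(\ref{free}) the ratio $(1-Y)/(1+Y)$ evolves as $e^{2ik\tau}$, so that
\begin{equation}
Y_0(k)=\frac{1-R(k)\,e^{2ik/k_f}}{1+R(k)\,e^{2ik/k_f}},\qquad \Re Y_0>0 .
\label{schur}
\end{equation}
The refractive history enters only through $R$. The factor $e^{2ik/k_f}$ is due to the conventional evolution that follows it.

\subsection{The optimal bound}

Let $\Phi$ be an entire function of exponential type at most $2/k_f$ which is real and integrable on the real axis. Then $e^{2ik/k_f}\Phi(k)$ belongs to the Hardy class $H^1$ of the upper half-plane. Fix $\kappa>0$. By Eq.~(\ref{schur}), $Y_0(k+i\kappa)-1$ equals $e^{2ik/k_f}$ times a function that is bounded and analytic for $\Im k\geq0$. Thus $\Phi(k)[Y_0(k+i\kappa)-1]$ is also in $H^1$, and its integral over the real axis vanishes. Taking the real part,
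\begin{equation}
\int_{-\infty}^\infty\Phi(k)\,\Re Y_0(k+i\kappa)\,dk=\int_{-\infty}^\infty\Phi(k)\,dk .
\label{gap}
\end{equation}

We now use the following theorem of Selberg (see \cite{vaaler}). For every bounded interval $I$ and every $\delta>0$ there are real integrable entire functions $\Phi_\pm$, of exponential type at most $2\pi\delta$, such that $\Phi_-\leq\mathbf 1_I\leq\Phi_+$ on the real axis and $\int\Phi_\pm=|I|\pm1/\delta$. Choose $\delta=1/(\pi k_f)$. Since $\Re Y_0>0$, Eq.~(\ref{gap}) implies
\begin{equation}
|I|-\pi k_f\leq\int_I\Re Y_0(k+i\kappa)\,dk\leq|I|+\pi k_f .
\end{equation}
For compact $I\subset(0,\infty)$ we let $\kappa\to0$ and use Eq.~(\ref{ReY}). Intervals that reach $k=0$ follow by monotone convergence. We have thus shown that {\em Eq.~(\ref{main}) holds for every admissible history with $\Delta\geq0$ and every bounded interval $I\subset(0,\infty)$}. In particular,
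\begin{equation}
\inf_{k\in I}G(k)\leq\frac{|I|}{|I|-\pi k_f}\qquad\text{whenever }|I|>\pi k_f .
\label{dip}
\end{equation}
For instance, in every band of width $2\pi k_f$ the spectrum comes down to at most twice its conventional value.

To see that $\pi$ cannot be replaced by a smaller constant, we need the solution of Eq.~(\ref{free}) in terms of the data at $\tau_f$:
\begin{equation}
h_k(0)=h_k(\tau_f)\,\frac{\sin z}{z}+\frac{p_k(\tau_f)}{k\,a_f^2}\,\frac{\sin z-z\cos z}{z^2},
\qquad z=\frac k{k_f}.
\label{prop}
\end{equation}
Take $\gamma=0$ and a constant $n=n_*>1$ for $\tau<\tau_f$, a step of the kind considered in \cite{steps}. In units of $H/\sqrt{2k^3}$, and up to a common phase, the data are $h_k=n_*^{3/2}(1-iz/n_*)$ and $p_k/(ka_f^2)=-z/\sqrt{n_*}$. Therefore
\begin{equation}
G=n_*\sin^2z+n_*^3\biggl[\Bigl(1-\frac1{n_*^2}\Bigr)\frac{\sin z}{z}+\frac{\cos z}{n_*^2}\biggr]^2 .
\label{comb}
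\end{equation}
As $n_*\to\infty$, $G$ diverges uniformly on every compact interval lying strictly between two consecutive multiples of $\pi k_f$. On such an interval the left-hand side of Eq.~(\ref{main}) tends to $|I|$, which can be arbitrarily close to $\pi k_f$. Both the constant in Eq.~(\ref{main}) and the threshold width in Eq.~(\ref{dip}) are therefore optimal.

\subsection{A sum rule and its converse}

The positive harmonic function $\Re Y_0$ is the Poisson integral of a measure on the real axis. There is no term linear in $\kappa$, because $Y_0(i\kappa)\to1$ as $\kappa\to\infty$. The measure is $dk/G$ plus a possible mass at $k=0$, equal to $\pi\lim_{\kappa\to0}\kappa Y_0(i\kappa)$.

To find this mass, note that for $k=i\kappa$ the mode function is, up to a constant phase, positive and increasing. By Eq.~(\ref{ident}),
\[
0\leq1-\frac{h_k(\eta)}{h_k(\eta_f)}\leq\kappa^2M(\tau_f)\int_\eta^{\eta_f}\frac{d\eta}{b^2}.
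\]
Dominated convergence then gives $p_k/(\kappa^2h_k)\to M$ at $\tau_f$. Consequently $\kappa Y=\psi'/\psi$ tends to $k_f\Delta/(k_f-\Delta)$ at $\tau_f$. In the same limit $\psi$ becomes a linear function of $\tau$, and we find
\begin{equation}
\lim_{\kappa\to0}\kappa\,Y_0(i\kappa)=\Delta .
\label{pole}
\end{equation}
Letting $\kappa\to0$ in Eq.~(\ref{gap}), with $\Phi$ rapidly decreasing, we obtain $\int\Phi\,(1-1/G)\,dk=\pi\Delta\,\Phi(0)$. Equivalently,
\begin{equation}
\int_0^\infty\biggl[1-\frac1{G(k)}\biggr]\cos(kt)\,dk=\frac\pi2\,\Delta
\qquad\text{for all }|t|<\frac2{k_f}.
\label{sumrule}
\end{equation}
This holds in the sense of distributions, and pointwise if $1-1/G$ is integrable. In the latter case the value at $t=0$ shows that the equivalent width $\int(1-1/G)\,dk$ of the enhancement is less than $\pi k_f/2$. The limit is analogous to the relation between thickness and bandwidth for a passive absorber \cite{roz}.

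The sum rule distinguishes the two forms of the action in a given background. For $\gamma=1$ we have $\Delta=0$, so any enhancement must be accompanied by a suppression at other wavenumbers. For $\gamma=0$ and a nontrivial $n\geq1$ the equivalent width is strictly positive. A change of $\gamma$ can be absorbed into the slope of the blue branch, as observed in \cite{src}, but this equivalence does not extend to the complete spectrum.

For $\gamma=0$ the sum rule is also sufficient. {\em Let $G$ be positive and even, with $G-1$ in the Schwartz class, and suppose that it obeys Eq.~(\ref{sumrule}) for some $\Delta\geq0$. Then $G$ is the gain of a smooth admissible history that has $n=1$ for $\tau\geq-1/k_f$ and the prescribed value of $\Delta$.} We do not claim that this history has $n\geq1$ at all times.

The proof uses the theory of Gelfand, Levitan and Marchenko \cite{GL}. For such a $G$ there is a real, smooth, rapidly decreasing potential $V(t)$ on $t\geq0$, without bound states, whose Jost function has squared modulus $G$. It is given by $V=2\,dK(t,t)/dt$, where $K$ is the unique solution of
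\begin{gather}
K(t,r)+B(t,r)+\int_0^tK(t,r_1)B(r_1,r)\,dr_1=0\qquad(0\leq r\leq t),\\
B(t,r)=\frac2\pi\int_0^\infty\Bigl(\frac1G-1\Bigr)\sin kt\,\sin kr\,dk .
\nonumber
\end{gather}
By Eq.~(\ref{sumrule}), $B=0$ for $t,r\leq1/k_f$, so $V=0$ for $t\leq1/k_f$. Let $y(t)$ solve $d^2y/dt^2=Vy$ with $y=t$ near the origin. Since there are no bound states and $G(0)\neq0$, $y$ is positive and grows linearly at infinity. Set
\begin{equation}
\eta=-t,\qquad \tau=-\Bigl(3\int_0^ty^2\,dt\Bigr)^{1/3},\qquad n=\frac{y^2}{\tau^2}.
\end{equation}
Then $d\tau=n\,d\eta$ and $b=a/\sqrt n=1/(Hy)$. The history is admissible, and $n=1$ for $\tau\geq-1/k_f$. By Eq.~(\ref{eom}), $p_k/b$ solves the Schr\"odinger equation with potential $V$. It equals $-i\sqrt{k/2}$ times the Jost solution, so the gain is $G$.

It remains to identify the value $\Delta_n$ that Eq.~(\ref{defG}) assigns to this history. The derivation of Eq.~(\ref{pole}) did not use the sign of $\Delta$. Hence $Y_0-1-i\Delta_n/k$ is bounded and analytic in the upper half-plane, with real part $1/G-1$ on the real axis. Multiply its Poisson formula at $k=i\kappa$ by $\kappa$ and let $\kappa\to\infty$. Since $Y_0(i\kappa)-1$ is exponentially small, we get $\pi\Delta_n=\int_{-\infty}^\infty(1-1/G)\,dk=\pi\Delta$.

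\subsection{Arbitrary backgrounds}

We now drop the de Sitter form of $a(\tau)$ and the condition $\Delta\geq0$. Fix any $\tau_e>\tau_f$, for instance the end of inflation. Let $\varphi_\lambda$ be the solution of Eq.~(\ref{eom}) with $k^2=\lambda$ such that $\varphi_\lambda=0$ and $a^2\varphi_\lambda'=-1$ at $\tau_e$. Define
\begin{equation}
\rho(k)=\frac1\pi\int_0^k\frac{q\,dq}{|h_q(\tau_e)|^2},\qquad
\cN(\lambda)=\int_{\tau_f}^{\tau_e}a^2\varphi_\lambda^2\,d\tau .
\end{equation}
The function $\cN$ does not depend on the refractive history. We shall show that {\em for every admissible history and every $k>0$}
\begin{equation}
|\rho(k)-\overline\rho(k)|\leq\frac1{\cN(k^2)} .
\label{general}
\end{equation}

The first step is to recognize $\rho$ as a spectral function. Consider the operator $-b^{-2}\partial_\eta b^2\partial_\eta$ on $\eta<\eta_e$, with weight $b^2$ and a Dirichlet condition at $\eta_e$. Its Green function is $h_k(\eta_<)\varphi_\lambda(\eta_>)/h_k(\tau_e)$. This is analytic for $\Im k>0$, so there is no negative spectrum.

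Zero is not an eigenvalue either. Indeed $\varphi_0=\int_\eta^{\eta_e}d\eta/b^2$, so that $(b\varphi_0)^{-2}$ is the derivative of $1/\varphi_0$ and is integrable at $-\infty$. Its reciprocal $b^2\varphi_0^2$ is then not integrable.

For $k>0$, $\Im[h_k/h_k(\tau_e)]$ is a real solution that vanishes at $\tau_e$. By Eq.~(\ref{vac}) it equals $\varphi_\lambda/(2|h_k(\tau_e)|^2)$. Stone's formula therefore gives, for real $f$ supported in $[\tau_f,\tau_e]$,
\begin{equation}
\int\hat f(k^2)^2\,d\rho(k)=\int a^2f^2\,d\tau,\qquad
\hat f(\lambda)=\int a^2f\,\varphi_\lambda\,d\tau .
\label{parseval}
\end{equation}

The second step is Krein's inequality for spectral functions \cite{krein}, of which we give a short proof. Fix $k$, and let $D(\lambda)$ be the Wronskian of $\varphi_\lambda$ and $\varphi_{k^2}$ at $\tau_f$. It is an entire function of order $1/2$. Its zeros $\lambda_1<\lambda_2<\dots$ are simple, being the eigenvalues of a Sturm--Liouville problem on $[\tau_f,\tau_e]$, and $k^2=\lambda_j$ for some $j$. The eigenfunctions $\varphi_{\lambda_i}$ are orthogonal on this interval. By Green's identity their transforms are nonzero multiples of $D(\lambda)/(\lambda-\lambda_i)$.

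For $L>j$ let $E_L(\lambda)=\prod_{i>L}(1-\lambda/\lambda_i)$. By the Hadamard factorization of $D$, the first $L$ transforms span the products of $E_L$ with polynomials of degree less than $L$. Applying Eq.~(\ref{parseval}) to these functions and polarizing, we obtain
\begin{equation}
\int\Pi\,E_L^2\,d\rho=\sum_{i\leq L}\frac{\Pi(\lambda_i)\,E_L(\lambda_i)^2}{\cN(\lambda_i)}
\label{quad}
\end{equation}
for every polynomial $\Pi(\lambda)$ of degree at most $2L-2$. Markov's construction (Ref.~\cite{szego}, section 3.41) provides two such polynomials with $\Pi_-\leq\mathbf 1_{\lambda<\lambda_j}$ and $\Pi_+\geq\mathbf 1_{\lambda\leq\lambda_j}$ on the real line, and with equality at $\lambda_1,\dots,\lambda_L$. We insert them in Eq.~(\ref{quad}) and let $L\to\infty$. Since $E_L\to1$ uniformly on bounded sets,
\begin{equation}
\sum_{i<j}\frac1{\cN(\lambda_i)}\leq\rho(k)\leq\sum_{i\leq j}\frac1{\cN(\lambda_i)} .
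\end{equation}
The same two sums bound $\overline\rho(k)$, and they differ by $1/\cN(k^2)$. This proves Eq.~(\ref{general}).

As an example, take a constant slow-roll parameter $0\leq\epsilon<1$ and $\tau_e=0$. Then $\varphi_{k^2}\propto(-\tau/k)^\mu J_\mu(-k\tau)$, with $\mu=(3-\epsilon)/[2(1-\epsilon)]$. This solution is square integrable at $\tau=0$ and entire of order $1/2$ in $k^2$, so the proof is unchanged. Measuring wavenumbers in units of $(1-\epsilon)k_f$, Eq.~(\ref{general}) reads
\begin{equation}
\biggl|\int_0^zy^{2\mu+1}\Bigl[\frac1{G(y)}-1\Bigr]dy\biggr|
\leq\frac{2z^{2\mu}}{J_\mu^2(z)-J_{\mu-1}(z)J_{\mu+1}(z)} .
\end{equation}
The right-hand side behaves as $\pi z^{2\mu+1}$ for large $z$. An enhanced plateau would make the left-hand side grow as $z^{2\mu+2}$, so it is excluded here as well.

\section{Spectral energy distribution and thermal histories}
\label{sec4}

\subsection{Smooth profiles}

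The bounds of section \ref{sec3} allow two kinds of behaviour at high frequencies. The spectrum may approach the conventional one, or it may oscillate strongly, as in Eq.~(\ref{comb}). Smooth profiles realize the first possibility. The argument is a variant of the method used in \cite{visser} to bound Bogoliubov coefficients.

Suppose that $b$ is continuous. In terms of $u$ and $v$, Eq.~(\ref{eom}) becomes $\dot u=\cF u+kv$ and $\dot v=-ku-\cF v$. For a real solution, and as long as $|\cF|<k$, define
\begin{equation}
Q=\tfrac12e^{\chi}(u+v)^2+\tfrac12e^{-\chi}(u-v)^2,\qquad \chi=\artanh\frac{\cF}{k}.
\end{equation}
At fixed $\chi$ the derivative of $Q$ is $2(u^2-v^2)(\cF\cosh\chi-k\sinh\chi)=0$. Moreover $|\partial Q/\partial\chi|\leq Q$. Denoting by $\Var$ the total variation between two times, jumps included, we have
\begin{equation}
\biggl|\ln\frac{Q(\eta_2)}{Q(\eta_1)}\biggr|\leq\Var\chi,\qquad
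\biggl|\ln\frac{Q}{u^2+v^2}\biggr|\leq|\chi| .
\label{lyap}
\end{equation}

The value of $h_k$ or of $p_k$ at any time after $\tau_f$ is the conserved Wronskian of the mode with a suitable real solution. After $\tau_f$ this real solution is the same for the refractive and the conventional history, and so is its value of $Q$ just after $\tau_f$. By Eq.~(\ref{vac}), the squared modulus of the Wronskian equals $Q(-\infty)/2$. We apply Eq.~(\ref{lyap}) to both histories. It follows that {\em if $k$ exceeds the suprema of $|\cF|$ and $|\cH|$ up to $\tau_f$, then for every subsequent expansion history}
\begin{equation}
\biggl|\ln\frac{\Omega_{gw}}{\overline\Omega_{gw}}\biggr|
\leq\Var\Bigl(\artanh\frac{\cF}{k}\Bigr)+\Var\Bigl(\artanh\frac{\cH}{k}\Bigr),
\label{smooth}
\end{equation}
{\em where the variations extend from the remote past to just after $\tau_f$.}

Let us apply this to the profile of Refs.~\cite{src,g18b}, namely $n=1+n_*x^\alpha e^{-\xi x}$ with $x=a/a_*$. In a de Sitter stage
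\begin{equation}
\cF-\cH=n_*a_*H\,x^{1+\alpha}e^{-\xi x}\bigl[1+(\gamma-\tfrac12)(\alpha-\xi x)\bigr].
\end{equation}
The function $x^qe^{-\xi x}$ has total variation $2[q/(e\xi)]^q$. For $0<\alpha<1$, $0\leq\gamma\leq1$ and $\xi\geq2$ (Ref.~\cite{g18b} takes $\xi=2$), this gives $\Var(\cF-\cH)<0.9\,n_*a_*H$. We cut off the exponential tail smoothly at a time $\tau_f$ when $n-1$ is negligible, so that the variation stays below $n_*a_*H$. Equation (\ref{smooth}) then implies
\begin{equation}
\biggl|\ln\frac{\Omega_{gw}}{\overline\Omega_{gw}}\biggr|\leq\frac{4k_+}{3k}
\quad\text{for }k\geq2k_+,\qquad k_+=n_*a_*H+2k_f .
\label{knee}
\end{equation}
In terms of the frequency $\nu=k/(2\pi)$, the knee of Ref.~\cite{src} lies at $\nu_*=(1+\alpha)n_*a_*H/(2\pi)$, which is of the order of $k_+/(2\pi)$ for large $n_*$. Thus the spectrum returns to its conventional value in the range where the enhanced plateau was placed.\footnote{The large-scale spectrum given in Eq.~(4.10) of Ref.~\cite{src} for modes that exit after the refractive phase is not enhanced, in agreement with our result. The enhancement is present in the final expressions for $\Omega_{gw}$, such as Eqs.~(5.16) and (5.18) of that paper.}

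\subsection{The peak and the red branch}

The shape below $\nu_*$ can be found explicitly when the return is a power law. In a de Sitter stage take
\begin{equation}
n=n_*(a/a_*)^\alpha\quad(a<a_*),\qquad n=(a/a_f)^{-s}\quad(a_*<a<a_f),
\end{equation}
with $a_f=a_*n_*^{1/s}$, $s>1$, $0<\alpha<1$ and $0\leq\gamma\leq1$. For $a<a_*$ the vacuum mode is the Hankel solution of Ref.~\cite{src}, of index $(3-n_T)/2$. If it remained frozen after its exit, the gain would be
\begin{equation}
G_{blue}=\frac{2^{2-n_T}}{\pi}\,\Gamma^2\Bigl(\frac{3-n_T}2\Bigr)(1+\alpha)^2\,n_*^{3-2\gamma}
\Bigl(\frac\nu{\nu_*}\Bigr)^{n_T},\qquad n_T=\frac{(3-2\gamma)\alpha}{1+\alpha}.
\end{equation}
However, $naH$ decreases during the return. Modes with $k_f\ll k\ll n_*a_*H$ therefore reenter the effective horizon and oscillate again before their final exit.

During the return the variable $y=k/[(s-1)naH]$ obeys $\dot y=k$, and $b\propto y^{m+1/2}$. One solution of Eq.~(\ref{eom}) is
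\begin{equation}
j(y)=\Gamma(m+1)\Bigl(\frac2y\Bigr)^mJ_m(y),\qquad m=\frac{3-2\gamma s}{2(s-1)}>-1 .
\end{equation}
Let $n_*\to\infty$ at fixed $z=k/k_f$, so that $y_*=y(a_*)\to0$. At $a_*$ the Hankel solution tends to its frozen value. Up to a logarithm it satisfies $\partial_yh_k/h_k=\mathcal O(y_*^\theta)$ there, with $\theta=\min(1,2-n_T)>0$.

For small $y$ write $h_k=j\,[c_1+c_2\int_{y_*}^ydy/(y^{2m+1}j^2)]$. Matching at $y_*$ gives $c_2/c_1=\mathcal O(y_*^{2m+1+\theta})$. At fixed $y$ the second term therefore has relative size $\mathcal O(y_*^{2m+1+\theta})+\mathcal O(y_*^{1+\theta})$, again up to logarithms. Both exponents are positive, because $2m+1>0$ for $\gamma\leq1/2$ and $\theta=1$ for $\gamma\geq1/2$. In the limit, the mode is thus its frozen value times $j(y)$. Equation (\ref{prop}) now gives
\begin{equation}
\frac{G}{G_{blue}}\longrightarrow\Theta^2(z),\qquad
\Theta(z)=j(y_f)\,\frac{\sin z}{z}+\frac{dj}{dy}(y_f)\,\frac{\sin z-z\cos z}{z^2},
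\label{theta}
\end{equation}
where $y_f=z/(s-1)$.

For $z\ll1$ we have $\Theta\to1$, which confirms the blue branch of Ref.~\cite{src} below $\nu_f=k_f/(2\pi)$. For large $z$,
\begin{equation}
\Theta\simeq\frac{\Gamma(m+1)}{\sqrt\pi\,z}\Bigl(\frac2{y_f}\Bigr)^{m+1/2}
\sin\Bigl(\frac{s\,z}{s-1}-\frac{m\pi}2-\frac\pi4\Bigr).
\end{equation}
The limiting spectrum therefore has a peak at a frequency set by $\nu_f$, and not by the much larger $\nu_*$. The peak is followed by oscillations whose envelope has the red slope
\begin{equation}
n_T-(2m+3)=-(3-2\gamma)\Bigl[\frac1{1+\alpha}+\frac1{s-1}\Bigr].
\label{red}
\end{equation}
The minima are spaced by $\pi k_f(s-1)/s$, in agreement with Eq.~(\ref{dip}).

\subsection{Post-inflationary evolution}

It remains to check that the minima required by Eq.~(\ref{dip}) survive in $\Omega_{gw}$. This is not automatic, since $p_k$ may be large where $h_k$ is small. Let the de Sitter stage end at $\tau_1$, with $k_1=a_1H_1$. Afterwards let the barotropic index be an arbitrary function of time with $0\leq w\leq1$. We consider $k_f\leq k<k_1/2$ and evaluate $\Omega_{gw}$ at any later time when $\cH\leq k/2$.

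Let $c$ and $d$ be the real solutions with data $(h,p)=(1,0)$ and $(0,1)$ at $\tau_1$. Then $h_k=h_k(\tau_1)\,c+p_k(\tau_1)\,d$. We claim that
\begin{equation}
\frac{\|d\|}{\|c\|}\leq\frac{C_k}{a_1^2k_1},\qquad C_k=8\ln\frac{k_1}{2k}+6144 .
\label{ratio}
\end{equation}
The range of $w$ implies that $(1/\cH)'\geq1/2$, that $d\ln\cH/d\ln a\leq-1/2$, and that $a^2\cH$ does not decrease. Define $\tau_r$ by $\cH=2k$, so that $\tau_r-\tau_1\leq1/k$. In an expanding background $|h|^2+|h'|^2/k^2$ does not increase. Hence $|c|\leq1$, $|c'|\leq k^2(\tau-\tau_1)$, and $c\geq1/2$ up to $\tau_r$. The Wronskian of $c$ and $d$ gives
\begin{equation}
\vartheta\equiv\frac{d(\tau_r)}{c(\tau_r)}=\int_{\tau_1}^{\tau_r}\frac{d\tau}{a^2c^2}
\leq\frac{8}{a_1^2k_1}\ln\frac{k_1}{2k}.
\end{equation}
The solution $d-\vartheta c$ has data $(0,1/c)$ at $\tau_r$. At that time
\[
\frac{\|d-\vartheta c\|}{\|c\|}\leq\frac4{ka_r^2}\leq\frac8{a_1^2k_1}.
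\]
While $\cH$ falls from $2k$ to $k/2$, the scale factor grows by a factor of at most $16$. The logarithmic derivative of each norm is bounded in modulus by $\cH$, so the ratio grows by a factor of at most $16^2$. From then on Eq.~(\ref{lyap}) allows a further factor of at most $e^{2\artanh(1/2)}=3$. Since $8\times16^2\times3=6144$, Eq.~(\ref{ratio}) follows.

Now let $A^2$ be the value of $|h_k|^2+|h_k'|^2/k^2$ at the inflationary crossing $\cH=k$. From then on $|h_k|\leq A$, and Eq.~(\ref{eom}) gives $|h_k'|\leq2Ak^2/\cH$ during the de Sitter stage. Therefore
\[
\frac{|p_k(\tau_1)|}{a_1^2k_1}\leq2A\frac{k^2}{k_1^2},\qquad
|h_k(\tau_1)-h_k(0)|\leq A\frac{k^2}{k_1^2},
\]
where $h_k(0)$ is the de Sitter limit that enters Eq.~(\ref{defG}). We assume that the mode is in the linear regime at the crossing, in the sense that $4\ell_P^2k^3A^2/\pi^2\leq1$. Combining the estimates, we find
\begin{equation}
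\biggl|\sqrt{\frac{\Omega_{gw}}{\Omega_{std}}}-\sqrt G\biggr|
\leq\frac{2C_k+1}{\sqrt{\overline{\cP}_T}}\Bigl(\frac k{k_1}\Bigr)^2,\qquad
\Omega_{std}=\frac{k\,\|c\|^2}{24\,a^4H^2}\,\overline{\cP}_T .
\label{transfer}
\end{equation}
Here $\overline{\cP}_T$ is the frozen conventional spectrum. The quantity $\Omega_{std}$ is its product with the exact transfer function of the given thermal history, including any stiff branch.

As an illustration take $\nu_1=k_1/(2\pi)=200$ MHz and $\overline{\cP}_T=4\times10^{-11}$, which correspond to the fiducial value $\epsilon=10^{-3}$ of Ref.~\cite{src}. The right-hand side of Eq.~(\ref{transfer}) is then about $5\times10^{-4}$ at $100$ Hz and about $5\times10^{-14}$ at $1$ mHz. In these bands no thermal history with $0\leq w\leq1$ can lift the minima appreciably above the level of Eq.~(\ref{dip}).

\section{Consequences for the detectors}
\label{sec5}

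Suppose that a refractive phase enhances the spectrum by at least a factor $g>1$ throughout a band $\nu_a\leq\nu\leq\nu_b$. Let $N_t-N_f=\ln(\nu_1/\nu_f)$ be the number of efolds between the end of the refractive phase and the end of the de Sitter stage. Equation (\ref{main}) requires
\begin{equation}
\nu_f\geq\Bigl(1-\frac1g\Bigr)\frac{\nu_b-\nu_a}{\pi},\qquad
N_t-N_f\leq\ln\frac{\pi\nu_1}{(1-1/g)(\nu_b-\nu_a)} .
\label{efolds}
\end{equation}
For $g\gg1$ and $\nu_1=200$ MHz, the band between $20$ and $100$ Hz gives $N_t-N_f\lesssim16$. The band between $0.1$ and $10$ mHz gives $N_t-N_f\lesssim25$. The thermal history affects these figures only through $\ln\nu_1$. The profile of Ref.~\cite{g21}, which keeps $n\simeq n_*$ until the end of inflation, is compatible with them. Equation (\ref{efolds}) shows that some such persistence is necessary for a plateau that reaches the audio band.

The scenarios of Refs.~\cite{src,g18b} with an early return to $n=1$ are instead strongly affected. If the knee is near the $\mu$Hz, Eq.~(\ref{knee}) limits the relative departure from the conventional spectrum to about $10^{-3}$ at $1$ mHz and to about $10^{-8}$ at $100$ Hz. Their prospects in these bands are then the same as for $n\equiv1$, with or without a stiff phase. The signature of the refractive index has to be sought at lower frequencies, in a peak such as that of Eq.~(\ref{theta}).

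Equation (\ref{main}) constrains the harmonic mean of the spectrum and not its arithmetic mean. A comb like that of Eq.~(\ref{comb}) can carry a large average power, and a detector that does not resolve its minima would see a broad signal. By Eq.~(\ref{smooth}), for continuous $b$ this requires the total variation of $\cF$ to be at least of the order of the wavenumber observed. Far above $\nu_*$ it therefore calls for abrupt or strongly oscillating profiles, unlike those of Ref.~\cite{src}.

\section{Concluding remarks}
\label{sec6}

Once the refractive index has returned to unity, the conventional evolution that follows fixes the harmonic mean of the tensor spectrum over every sufficiently wide band. In a de Sitter stage the optimal width is $\pi k_f$. The same mechanism gives the sum rule (\ref{sumrule}), which for $\gamma=0$ characterizes the attainable gains that are smooth and tend rapidly to $1$. In an arbitrary background the constraint takes the form (\ref{general}). These results assume linear evolution under the action (\ref{action}), starting from the vacuum; gravitons sourced by other fields are outside their scope.

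The low-frequency blue branch of Ref.~\cite{src} is confirmed, while the enhanced plateau cannot occur when the refractive phase ends early. Smooth profiles give the conventional spectrum at high frequencies for every thermal history. A fast power-law return gives a peak followed by a red branch with the slope (\ref{red}).

\end{document}
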